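\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{algorithm}
\usepackage[noend]{algpseudocode}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newcommand{\rank}{\mathrm{rank}}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{observation}[theorem]{Observation}

\title{Near-Optimal Relative Error Quantiles Made Simple \\ via Clocked Compactors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A relative-error quantile sketch reads a stream of $n$ elements once and then estimates the rank of a query $x$ to within $\pm\epsilon\cdot\rank(x)$. Gribelyuk, Sawettamalya, Wu and Yu (2025) showed that $\tilde O(\epsilon^{-1}\log(\epsilon n))$ space suffices, which is nearly optimal. Domes and Vesel\'y (2026) sharpened the lower-order factors and obtained a mergeable sketch. Both proofs combine a compactor of variable capacity with a strategy for handing out capacities.

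We give a short, self-contained proof of the streaming theorem, with the sharper space bound. Our \emph{clocked compactor} has no capacity and keeps no marks. It is a buffer with a clock, and it is cut down to $p+1$ blocks whenever the clock passes a multiple of $2^{-p}$. The sketch is one chain of such buffers. Each clock is an explicit function of integer counters, chosen so that the buffer sizes telescope.
\end{abstract}

\section{Introduction}

In \emph{streaming quantile estimation}, an algorithm makes one pass over a stream $\pi=(x_1,\dots,x_n)$ from a totally ordered universe $\mathcal U$ and retains only a few elements. Afterwards it is shown a query $x$ and must approximate $\rank_\pi(x):=|\{i:x_i<x\}|$.

With \emph{additive} error $\pm\epsilon n$ and constant failure probability, the space complexity is $\Theta(1/\epsilon)$, by Karnin, Lang and Liberty~\cite{KLL}. Such an estimate says little about the extreme values of the stream, which are often the interesting ones. The \emph{relative} error guarantee, $\pm\epsilon\cdot\rank_\pi(x)$, remains informative there. It requires $\Omega(\epsilon^{-1}\log(\epsilon n))$ stored elements even offline (see~\cite{CKLTV}).

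For relative error, Zhang, Lin, Xu, Korn and Wang~\cite{MR} achieved space $O(\epsilon^{-2}\log(\epsilon^2n))$ by sampling. Cormode, Karnin, Liberty, Thaler and Vesel\'y~\cite{CKLTV} achieved $O(\epsilon^{-1}\log^{1.5}(\epsilon n))$ with \emph{relative compactors}. Gribelyuk, Sawettamalya, Wu and Yu~\cite{GSWY} then came within lower-order factors of the lower bound. For failure probability $\delta$, their main theorem gives space
\begin{equation}\label{eq:gswy}
O\big(\epsilon^{-1}\log(\epsilon n)\cdot\log(1/\epsilon)\cdot(\log\log n+\log(1/\epsilon))\cdot(\log\log(1/\delta))^3\big).
\end{equation}
They keep a sub-sketch for every scale of ranks, build each from a sampler and a chain of resizable compactors, move elements between the sub-sketches, and reallocate memory online.

Recently, Domes and Vesel\'y~\cite{DV26} improved~\eqref{eq:gswy} with a simpler and fully mergeable sketch that has one compactor per level. Their \emph{adaptive compactors}, introduced in~\cite{DV25}, attach marks to stored elements. Compactions are either marking or non-marking, and capacities come from a new allocation strategy. They identify the potential-function analysis of the space as their main challenge.

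We prove the theorem of~\cite{GSWY}, with the space bound of~\cite{DV26}, without marks, capacities or a resize operation.

\begin{theorem}\label{thm:main}
For all $0<\epsilon\le1$ and $0<\delta\le1/2$, there is a randomized, comparison-based, one-pass algorithm with the following guarantee. For every stream $\pi$ of length $n$ and every fixed $x\in\mathcal U$, its estimate satisfies
\[
|\widehat\rank_\pi(x)-\rank_\pi(x)|\le\epsilon\cdot\rank_\pi(x)
\]
with probability at least $1-\delta$. The algorithm is not given $n$, and for every outcome of its coins it uses space
\[
O\big(\epsilon^{-1}\log(\epsilon n)\cdot\log\log(1/\delta)\cdot(\log(1/\epsilon)+\log\log(\epsilon n)+\log\log(1/\delta))\big).
\]
\end{theorem}

This bound is at most~\eqref{eq:gswy} throughout the range of parameters. The whole algorithm is in Section~\ref{sec:algo} and its analysis is in Section~\ref{sec:analysis}. The only outside tool is Hoeffding's inequality. Unlike~\cite{DV26}, we make no claim about merging.

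\paragraph{What is borrowed and what is new.}
The chain of compactors comes from~\cite{MRL,ACHPWY,KLL}, and bounding the top levels deterministically is an idea of~\cite{KLL}. The binary compaction schedule is from~\cite{CKLTV}, and plain sampling far from the minimum is from~\cite{MR}. From~\cite{GSWY} we take resets, the view of the schedule as a binary fraction, and a recursive potential whose logarithmic ratios telescope. Our $\phi_h$ is a running version of that potential. That one compactor per level suffices, and the bound in Theorem~\ref{thm:main}, are due to~\cite{DV26}.

Our simplification is to make the potential \emph{be} the schedule. The earlier proofs compute capacities and must then show that the compactors can respect them. Here that step disappears, since the size of a buffer can be read off from how far its clock has moved.

\paragraph{All-quantiles estimation.}
The usual net argument~\cite{CKLTV} applies. Group the attainable positive ranks into the ranges $[(1+\epsilon)^i,(1+\epsilon)^{i+1})$, and take a union bound over the two extreme ranks of each group. Our estimate is monotone in the rank of the query. So running the sketch with failure probability $\Theta(\epsilon\delta/\log n)$ gives relative error $3\epsilon$ on all queries at once, with probability $1-\delta$.

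\subsection{Further Related Works}

\paragraph{Deterministic Sketches.}
In the comparison model, the additive-error sketch of Greenwald and Khanna~\cite{GK} stores $O(\epsilon^{-1}\log(\epsilon n))$ elements, and this is optimal~\cite{CV}. For relative error, the answer lies between $\Omega(\epsilon^{-1}\log^2(\epsilon n))$~\cite{CV} and $O(\epsilon^{-1}\log^3(\epsilon n))$~\cite{ZW}.

\paragraph{Sketches with Known Universe.}
An algorithm that may inspect the elements themselves can deterministically achieve additive error in $O(1/\epsilon)$ words~\cite{GSW}, and relative error in $O(\epsilon^{-1}\log(\epsilon n)\log|\mathcal U|)$ words~\cite{CKMS}.

\section{Technical Overview}

\subsection{Relative Compactors}

Elements at level $h$ have weight $2^h$. A compaction takes some of them and promotes every second one to level $h+1$. Fix a query of rank $r$. A compaction changes its estimate by $0$ or by a random $\pm2^h$, and it has no effect unless it touches an element below the query. If only about $r/(k2^h)$ compactions at level $h$ touch such an element, the total standard deviation is $O(r/k)$. So $k\approx1/\epsilon$ is enough.

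A relative compactor achieves this by splitting its sorted buffer into blocks of $k$ elements. It counts compactions in binary and compacts as many of the largest blocks as there are changed bits. This takes $\log n$ blocks at each of $\log n$ levels. We want nearly $\log n$ blocks in total.

\subsection{Our approach}

We replace the binary counter by a real-valued clock that may jump forward by any amount. When it passes a multiple of $2^{-p}$, the buffer is cut to $p+1$ blocks. The error bound is unaffected by the sizes of the jumps, except for one extra harmful compaction each time the clock passes an integer. We call this a \emph{reset}. Meanwhile, a buffer whose clock has advanced by $\Delta$ since its last insertion holds only about $\log(1/\Delta)$ blocks.

To pay for resets, fix a stride $L\approx\log(1/\epsilon)$. Level $h$ admits an element to its buffer only if it is smaller than everything that has reached level $h+L$. Other elements are just compacted in pairs, which is harmless because their weight is tiny compared with their rank. An admitted element raises the rank of everything at level $h+L$. After $m=k2^L$ admissions these ranks have grown by $k2^{h+L}$, and this pays for a reset of level $h+L$.

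\subsection{Allocating space}

It remains to move the clocks. The clock of level $h$ is essentially the logarithm of a potential $\phi_h$, squeezed into a unit interval. Suppose that $\phi_h$ has grown by $\phi_{h+L}$ since the last admission. Then the buffer holds about $\log(\phi_h/\phi_{h+L})$ blocks, and the sum over $h$ telescopes. We make this true by definition: $\phi_h=s_h+\phi_{h+L}$, where $s_h$ records the value of $\phi_h$ at the last admission. A reset sets $s_h$ to zero. Each value of $\phi_{h+L}$ is then copied into $s_h$ at most $m$ times, which keeps all potentials polynomially bounded.

\section{Preliminaries}

Logarithms are base $2$. Inside $O(\cdot)$, every logarithm is taken to be at least $1$.

\paragraph{The Comparison-based Model.}
The algorithm may only copy and compare elements of $\mathcal U$, and repeated elements are allowed. As in~\cite{GSWY}, space is the number of elements held in memory. Our auxiliary data is also small, as we check at the end of Section~\ref{sec:space}.

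\paragraph{Probability.}
We use the maximal form of Hoeffding's inequality.

\begin{fact}[\cite{Hoeffding}]\label{fact:hoeffding}
If $\sigma_1,\sigma_2,\dots$ are independent fair signs and $N\ge1$, $t>0$, then
\[
\Pr\Big[\max_{i\le N}|\sigma_1+\dots+\sigma_i|\ge t\Big]\le2e^{-t^2/(2N)}.
\]
\end{fact}

\section{Description of the Algorithm}\label{sec:algo}

The parameters are
\[
\lambda=\lceil\log\log(2/\delta)\rceil,\qquad k=\lceil150\lambda/\epsilon\rceil,\qquad L=\lceil3\log k\rceil+4\lambda,\qquad m=k2^L.
\]

\subsection{Clocked Compactors}

A \emph{compaction} at level $h$ removes an even number of elements from that level and sorts them. According to a fair coin, it \emph{sends} either those in odd positions or those in even positions to level $h+1$, and it discards the rest. For a fixed query $x$, we follow~\cite{CKLTV} and call an element \emph{important} if it is smaller than $x$. A compaction is important if it removes an important element.

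A \emph{clocked compactor} is an initially empty buffer $B$, into which elements are inserted one at a time, together with a nondecreasing real number, its \emph{clock}. The \emph{depth} of a move of the clock from $z$ to $z'>z$ is the least integer $p\ge0$ such that $(z,z']$ contains a multiple of $2^{-p}$. Every move of depth $p$ is followed by a \emph{cut} of depth $p$:
\begin{quote}
Compact the largest elements of $B$, taking the greatest even number of them that leaves at least $(p+1)k$ behind. If $|B|\le(p+1)k+1$, take none.
\end{quote}
Thus $|B|\le(p+1)k+1$ after the cut. The next lemma, proved in Section~\ref{sec:compactor}, holds however the clock moves.

\begin{lemma}\label{lem:compactor}
In a clocked compactor:
\begin{enumerate}
\item[(a)] If the clock has advanced by at least $\Delta\in(0,1]$ since the last insertion, then $|B|\le k(\log(1/\Delta)+2)+1$.
\item[(b)] If $a$ important elements have been inserted, then at most $a/k$ cuts of positive depth have been important.
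\end{enumerate}
\end{lemma}

\subsection{The Relative Error Sketch}

Each level $h\ge0$ has a clocked compactor $B_h$ and a slot $P_h$ for two elements. It also keeps the smallest element $\mu_h$ that has ever arrived at the level, initially $\infty$, and two integers $c_h$ and $s_h$, initially $0$. Put $c_h=0$ for $h<0$. The \emph{potential} $\phi_h$ and the clock $z_h$ of $B_h$ are functions of these integers:
\[
\phi_h=1+s_h+s_{h+L}+s_{h+2L}+\cdots,\qquad
z_h=\Big\lfloor\frac{c_{h-L}}{m}\Big\rfloor+f(\phi_h),\qquad\text{where }f(u)=1-\frac1{\log(2u)}.
\]
Note that $\phi_h=s_h+\phi_{h+L}$. The function $f$ maps $[1,\infty)$ into $[0,1)$, and for $1\le u\le v$,\footnote{Nothing else about $f$ is used. The same holds if the logarithm in $f$ is replaced by its linear interpolation between powers of two, which makes all clock readings rational.}
\begin{equation}\label{eq:f}
f(v)-f(u)=\frac{\log v-\log u}{\log(2u)\log(2v)}\ge\frac{v-u}{v\log^2(2v)}.
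\end{equation}

An element that has been sent to a level waits in a common queue. Each stream element is sent to level $0$, and the queue is emptied before the next one is read. One \emph{step} takes from the queue an element $y$ that was sent to some level $h$, and calls $\textsc{Arrive}(h,y)$. We say that $y$ then \emph{arrives} at level $h$.

\begin{algorithm}[H]
\caption{One step of the sketch.}
\begin{algorithmic}[1]
\Procedure{Arrive}{$h,y$}
\State $\mu_h\gets\min(\mu_h,y)$
\If{$y\ge\mu_{h+L}$}
\State Add $y$ to $P_h$. If $P_h$ now holds two elements, compact them.
\Else
\State Insert $y$ into $B_h$. \Comment{an \emph{admission} at level $h$}
\State $s_h\gets\phi_h$; \Call{Count}{$h$} \label{line:move}
\State For each clock $z_g$ changed by line~\ref{line:move}, cut $B_g$ at the depth of that move.
\EndIf
\EndProcedure
\Procedure{Count}{$h$}
\State $c_h\gets c_h+1$
\If{$m$ divides $c_h$}
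\State $s_{h+L}\gets0$; \Call{Count}{$h+L$} \Comment{a \emph{reset} of level $h+L$}
\EndIf
\EndProcedure
\end{algorithmic}
\end{algorithm}

Line~\ref{line:move}, including its recursive calls, counts as a single move of each clock it changes. The estimate is
\[
\widehat\rank_\pi(x)=\sum_{h\ge0}2^h\cdot|\{y\in B_h\cup P_h:y<x\}|,
\]
where elements are counted with multiplicity.

At most $n/2^h$ elements are ever sent to level $h$, so there are at most $2n$ steps. An element reaches a level only by way of all lower levels, so $\mu_0\le\mu_1\le\cdots$ at all times. We also have to check that the clocks run forward.

\begin{observation}\label{obs:monotone}
The potential $\phi_g$ can decrease only in a step that resets level $g$. The clock $z_g$ never decreases, and $B_g$ is cut at depth $0$ exactly when level $g$ is reset.
\end{observation}
\begin{proof}
An admission at level $h$ increases $\phi_h$, because the new value is $s_h+\phi_{h+L}$ and $s_h$ is the old value. It increases $\phi_{h-L},\phi_{h-2L},\dots$ by the same amount. It resets levels $h+L,\dots,h+iL$ for some $i\ge0$, and changes no other potential. Finally, $f$ is increasing with values in $[0,1)$, so $\lfloor z_g\rfloor$ is the number of resets of level $g$.
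\end{proof}

\paragraph{Error and Space Guarantees.}
Let $H$ be the least positive integer with $n<k2^{H-1}$. The following two lemmas are proved in Sections~\ref{sec:error} and~\ref{sec:space}.

\begin{lemma}\label{lem:error}
For every fixed $x$, with probability at least $1-\delta$ we have $|\widehat\rank_\pi(x)-\rank_\pi(x)|\le\epsilon\cdot\rank_\pi(x)$.
\end{lemma}

\begin{lemma}\label{lem:space}
The sketch never holds more than $O(kH(L+\log H))$ elements.
\end{lemma}

Since $k=O(\lambda/\epsilon)$, $H=O(\log(\epsilon n))$ and $L=O(\log(1/\epsilon)+\lambda)$, together they give Theorem~\ref{thm:main}.

\section{Analysis of the Full Sketch}\label{sec:analysis}

\subsection{Proof of Lemma~\ref{lem:compactor}}\label{sec:compactor}

(a) Let $p=\lceil\log(1/\Delta)\rceil$. Since the last insertion, the clock has passed a multiple of $2^{-p}$, so there has been a cut of depth at most $p$.

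(b) Let $p\ge1$. A move of depth $p$ passes an odd multiple of $2^{-p}$ and no even multiple. Between two odd multiples lies an even one. Hence any two cuts of depth $p$ are separated by a cut of smaller depth.

Let $Q$ be the current number of important elements in $B$. Given an important cut of depth $p$, consider the period since the previous cut of smaller depth, or since the start if there is none. At the beginning of this period $Q\le pk+1$, and at its end $Q\ge(p+1)k+1$. So the period contains $k$ important insertions that raise $Q$ to a value in $[pk+2,(p+1)k+1]$. Charge the cut to these insertions. Cuts of different depths use disjoint ranges of values, and cuts of equal depth use disjoint periods. Therefore no insertion is charged twice. \qed

\subsection{High Probability Bound}\label{sec:error}

Fix $x$ and let $r=\rank_\pi(x)$. If $r=0$ the estimate is exact, so assume $r\ge1$. Put $\rho_h=r/(k2^h)$.

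A compaction that removes $q$ important elements sends on $(q+\sigma)/2$ of them. Here $\sigma=0$ if $q$ is even, and $\sigma$ is a fair sign if $q$ is odd. Over any initial sequence of steps, let
\begin{itemize}
\item $n_h$ be the number of important elements sent to level $h$,
\item $N_h$ be the number of important compactions at level $h$, so that $N_h\le n_h$,
\item $E_h$ be the sum of $\sigma$ over the compactions at level $h$, so that $|E_h|\le N_h$.
\end{itemize}
Then $n_0\le r$ and $2n_{h+1}\le n_h+E_h$, which gives
\begin{equation}\label{eq:flow}
2^hn_h\le r+\sum_{g<h}2^gE_g.
\end{equation}
A compaction at level $h$ changes the total weight of important elements by $2^h\sigma$. Hence, for the complete run,
\begin{equation}\label{eq:error}
\widehat\rank_\pi(x)-r=\sum_h2^hE_h.
\end{equation}

\begin{claim}\label{claim:important}
Suppose that during an initial sequence of steps no important element enters $P_h$, and that $n_g\le2r/2^g$ for all $g\le h$. Then $N_h\le8\rho_h$. If moreover $\rho_h\le1/2$, then $N_h=0$.
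\end{claim}
\begin{proof}
Every important compaction at level $h$ is a cut. If $\rho_h\le1/2$, then $n_h\le k$ and no cut reaches an important element. So let $\rho_h>1/2$. By Lemma~\ref{lem:compactor}(b), at most $n_h/k\le2\rho_h$ important cuts have positive depth.

An important cut of depth $0$ comes from a reset of level $h$ in the period after the first important element arrives there. During this period, any $y$ admitted at a level $g\le h-L$ is important, because $y<\mu_{g+L}\le\mu_h<x$. Let $\gamma_g$ be the increase of $c_g$ during the period. Level $g$ is reset at most $\gamma_{g-L}/m+1$ times in the period, and each increment of $c_g$ comes from an admission or a reset. Thus
\[
\gamma_g\le n_g+\gamma_{g-L}/m+1\qquad(0\le g\le h-L).
\]
Since $m=k2^L$ and $r/2^g\ge1$, induction on $g$ gives $\gamma_g\le(2+4/k+1)\,r/2^g\le4r/2^g$. So level $h$ is reset at most $\gamma_{h-L}/m+1\le4\rho_h+1$ times in the period. In total, $N_h\le6\rho_h+1\le8\rho_h$.
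\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:error}]
We allow level $h$ the deviation
\[
t_h=\begin{cases}
0&\text{if }\rho_h\le1/2,\\
8\rho_h&\text{if }1/2<\rho_h\le2^{4\lambda},\\
8\rho_h^{7/8}&\text{if }\rho_h>2^{4\lambda}.
\end{cases}
\]
At most $4\lambda+1$ levels are of the second kind, so
\begin{equation}\label{eq:budget}
\sum_h2^ht_h\le\frac{8r}{k}\Big(4\lambda+1+\sum_{j\ge0}2^{-j/8}\Big)\le\frac{8r}{k}(4\lambda+14)\le\epsilon r.
\end{equation}

Draw in advance a sequence of independent fair signs for each level, and let the compactions of that level with odd $q$ use them in order. The parity of $q$ is determined before the coin is flipped, so this does not alter the distribution of the run. Now $E_h$ is a prefix sum, of length at most $N_h$, of the sequence of level $h$.

Call the signs \emph{good} if, for every level with $\rho_h>2^{4\lambda}$, all prefix sums of length at most $8\rho_h^{3/2}$ lie in $[-t_h,t_h]$. By Fact~\ref{fact:hoeffding}, one such level fails with probability at most $2\exp(-4\rho_h^{1/4})$. Numbering these levels $j=0,1,\dots$ from the top, we have $\rho_h^{1/4}\ge2^\lambda2^{j/4}\ge\log(2/\delta)+j/6$. So the signs are good except with probability at most
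\[
2(\delta/2)^4\sum_{j\ge0}e^{-2j/3}\le\delta.
\]

Assume that the signs are good. Let $h^*$ be the lowest level with $2^{h^*}>2r$. Stop the run at the end of the first step that sends an important element to level $h^*$, if there is such a step. In the stopped run, no important element arrives at any level $\ge h^*$. We show by induction on $h$ that the stopped run satisfies
\[
n_h\le2r/2^h\qquad\text{and}\qquad|E_h|\le t_h.
\]
The first inequality follows from \eqref{eq:flow}, \eqref{eq:budget} and the induction hypothesis. For the second there are two cases.
\begin{itemize}
\item If $h+L\ge h^*$, then $\mu_{h+L}\ge x$ throughout, so no important element enters $P_h$ and Claim~\ref{claim:important} applies. For $\rho_h\le2^{4\lambda}$ it gives $|E_h|\le N_h\le t_h$. For larger $\rho_h$ it gives $N_h\le8\rho_h^{3/2}$, and $|E_h|\le t_h$ because the signs are good.
\item If $h+L<h^*$, then $2^{h+L}\le2r$, so $\rho_h\ge2^L/(2k)\ge k^22^{4\lambda}/2$. Hence $\rho_h>2^{4\lambda}$ and $N_h\le n_h\le2k\rho_h\le8\rho_h^{3/2}$. Again $|E_h|\le t_h$ because the signs are good.
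\end{itemize}
In particular $n_{h^*}<1$, so the run was never stopped. The lemma now follows from \eqref{eq:error} and~\eqref{eq:budget}.
\end{proof}

\subsection{Space Allocation Analysis}\label{sec:space}

Only levels below $H$ ever receive an element. Indeed, suppose that $h\ge1$ is the highest level that does. Then $\mu_{h-1+L}=\infty$ throughout, so $P_{h-1}$ is never used and $B_{h-1}$ must have held more than $k$ elements. This gives $k<n/2^{h-1}$, and so $h<H$. Consequently $\phi_h=1$ for all $h\ge H$.

\begin{claim}\label{claim:potential}
Between steps, every potential satisfies $\phi_h\le8^{H+L}$.
\end{claim}
\begin{proof}
The resets of level $h$ divide the run into \emph{epochs}, and $\phi_h$ is nondecreasing within each by Observation~\ref{obs:monotone}. Let $F_h$ be the sum, over these epochs, of the last value of $\phi_h$.

An epoch begins with $s_h=0$, and each admission at level $h$ adds $\phi_{h+L}$ to $s_h$. So the last value of $\phi_h=s_h+\phi_{h+L}$ in an epoch is a sum of readings of $\phi_{h+L}$: one just before each admission, and one at the end of the epoch. Apart from the reading at the end of the run, each reading is taken just before its own step that increments $c_h$. Thus all readings see different values of $c_h$, and at most $m$ of them fall into any one epoch of level $h+L$. It follows that
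\[
F_h\le m\cdot F_{h+L}.
\]
For $h\ge H$, the sum $F_h$ is just the number of epochs, which is at most $2n+1\le k2^H\le2^{H+L}$. Since $m\le4^L$, every level satisfies $\phi_h\le F_h\le m^{\lceil H/L\rceil}\,2^{H+L}\le8^{H+L}$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:space}]
We first show that, between steps,
\begin{equation}\label{eq:size}
|B_h|\le k\Big(\log\frac{\phi_h}{\phi_{h+L}}+2\log\log(2\phi_h)+2\Big)+1.
\end{equation}
If level $h$ has had no admission, or has been reset since its last admission, then $|B_h|\le k+1$ and \eqref{eq:size} holds. Otherwise $s_h$ is the value that $\phi_h$ had when the last element was inserted into $B_h$. By~\eqref{eq:f}, the clock has since advanced by
\[
f(\phi_h)-f(s_h)\ge\frac{\phi_{h+L}}{\phi_h\log^2(2\phi_h)},
\]
and Lemma~\ref{lem:compactor}(a) gives~\eqref{eq:size}.

Now sum \eqref{eq:size} over $h<H$. The ratios telescope, and Claim~\ref{claim:potential} gives
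\[
\sum_{h<H}\log\frac{\phi_h}{\phi_{h+L}}=\sum_{h<\min(H,L)}\log\phi_h\le3\min(H,L)\,(H+L)\le6HL.
\]
By the same claim, $\log\log(2\phi_h)=O(\log(H+L))$. So the buffers hold $O(kH(L+\log H))$ elements, and the slots and the minima $\mu_h$ add $O(H)$. This covers the moments when the queue is empty. Reading a stream element adds one element, and no step increases the total number of elements in the buffers, slots and queue.
\end{proof}

As for the auxiliary data, $c_h\le n/2^h+c_{h-L}/m$ gives $c_h\le2n/2^h$ by induction. Hence only $O(H+L)$ of the integers $c_h,s_h$ are nonzero. By Claim~\ref{claim:potential} and $n\le2^{H+L}$, each has $O(H+L)$ bits.

\section{Open Problems}

\paragraph{Optimal bounds.}
For constant $\delta$, Theorem~\ref{thm:main} exceeds the lower bound by a factor of $O(\log(1/\epsilon)+\log\log(\epsilon n))$. The first term comes from the stride $L$, and the second from squeezing $\log\phi_h$ into a unit interval. Can either be removed?

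\paragraph{Full-mergeability.}
Our clocks rely on a single timeline. Is there a way to combine the clocks of two sketches that gives an equally short proof of the mergeability theorem of~\cite{DV26}?

\end{document}
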